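# One diagram for splitting along a submanifold pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jimenez, Muranov and Repovš defined groups $LSP_*$ of obstructions to splitting a simple homotopy equivalence along a pair of submanifolds, and placed them in nine braids of exact sequences. We obtain all nine braids, on the spectrum level, from one $3\times3$ diagram of transfer maps. The only input from surgery theory is the classical transfer for a manifold pair. We also compute the $LSP_*$-groups for triples of real projective spaces.

## 1. Introduction

Let $f:X'\to X$ be a simple homotopy equivalence of closed topological $n$-manifolds, and let $Y\subset X$ be a locally flat submanifold of codimension $q$. One says that $f$ *splits along* $Y$ if, after a homotopy, it is transversal to $Y$ and restricts to simple homotopy equivalences over $Y$ and over $X\setminus Y$. The obstruction belongs to a group $LS_{n-q}(F)$, where $F$ is the square of fundamental groups determined by a tubular neighborhood of $Y$. Braids of exact sequences connect these groups with the Wall groups, with the groups $LP_*(F)$ for surgery on the pair, and with structure sets (see [17, §7.2] and [18, §11]).

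Now take a triple of closed manifolds
$$Z^{n-q-q'}\subset Y^{n-q}\subset X^n. \tag{1.1}$$
Its surgery obstruction groups $LT_*$ were defined in [14], and they agree with the Browder–Quinn groups (see [3], [13] and [19]). Jimenez, Muranov and Repovš [9] introduced the groups $LSP_*$ for the problem of splitting $f$ along $Y$ and $Z$ simultaneously. Their main result is a system of nine braids containing these groups [9, Proposition 3.1 and Theorems 3.2, 3.3, 3.5]. Bak and Muranov [2] later extended the theory to longer filtrations.

In [9] the braids are constructed one at a time. Each comes from its own homotopy commutative diagram, which is extended to fibres or cofibres until a pull-back square appears. The forgetful map from $LT_*$ to the $LP_*$-groups of $(X,Z)$ is imported from earlier work on triples.

Here we use one diagram and compute its vertical fibres once. Every braid is then the homotopy braid of two composable maps. The braids of structure sets need no new computation, because the vertical fibres vanish in homology. The forgetful map and its fibre come out of the same diagram, so the proof uses no stratified surgery and nothing about triples beyond the definitions.

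Several ingredients are known. Hambleton and Kharshiladze [7] extended a diagram of $L$-spectra by successive pull-backs to construct their spectral sequence. The pull-back description of $LT_*$ is from [14], the relative transfer is studied in [12], and the comparison with structure sets for a pair is due to Ranicki [17]. The simplification consists in putting the relative transfer into the same diagram as the pull-backs, and in forming that diagram for homology, $L$-groups and structure sets together.

Section 2 collects definitions and standard facts. Section 3 proves the main theorem. Section 4 treats Browder–Livesay invariants and projective spaces.

## 2. Preliminaries

Diagrams of spectra are understood to commute coherently, and fibres, cofibres and pull-backs are the homotopy ones. We write $B/A\simeq\Sigma\operatorname{fib}(A\to B)$ for the cofibre of a map $A\to B$. We use two elementary facts (see [11, §1.1]).

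**(a)** A square is a pull-back if and only if it induces an equivalence between the fibres of two parallel sides. Either pair of sides may be used.

**(b)** Fibres and cofibres commute with each other and with pull-backs. In particular, maps $A\to B\to C$ give a natural cofibration
$$\operatorname{fib}(A\to B)\to\operatorname{fib}(A\to C)\to\operatorname{fib}(B\to C).$$

Replace maps $A\to B\to C$ by inclusions. The homotopy exact sequences of the three pairs and of the triple form the commutative braid
$$
\begin{matrix}
\to\ \pi_mA&\longrightarrow&\pi_mC&\longrightarrow&\pi_m(C/B)\ \to\\
\qquad\searrow&&\nearrow\quad\searrow&&\nearrow\qquad\\
&\pi_mB&&\pi_m(C/A)&\\
\qquad\nearrow&&\searrow\quad\nearrow&&\searrow\qquad\\
\to\ \pi_{m+1}(C/B)&\longrightarrow&\pi_m(B/A)&\longrightarrow&\pi_{m-1}A\ \to
\end{matrix}
\tag{2.1}
$$
which is realized on the spectrum level by construction.

For a space or a pair of spaces $K$ with an orientation character, there is a natural cofibration
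$$\mathbb H(K)\to\mathbb L(K)\to\mathbb S(K) \tag{2.2}$$
whose first map is the assembly map (see [16] and [17]). Its homotopy groups are the homology groups $H_*(K;\mathbf L_\bullet)$, twisted by the character, the simple Wall groups, and the structure groups $\mathcal S_*(K)$. The letter $\mathbb E$ stands for any of $\mathbb H,\mathbb L,\mathbb S$.

As in [9], the pairs $(X,Y)$, $(Y,Z)$ and $(X,Z)$ have normal bundles $\xi$, $\eta$ and $\nu$, and the disc bundle of $\nu$ is identified with the restriction of the disc bundle of $\xi$ to that of $\eta$. Their squares of fundamental groups are $F$, $\Psi$ and $\Phi$. The square for $(X\setminus Z,Y\setminus Z)$ is $F_Z$.

**We grade all spectra by the ambient dimension.** Thus the spectra of $Y$ and $Y\setminus Z$ are suspended $q$ times, and those of $Z$ are suspended $q+q'$ times, without change of notation.

We next recall the transfer. In Quinn's model [15], a simplex of $\mathbb L(K)$ is a surgery problem with a reference map to $K$. Let $N\subset M$ be one of our four manifold pairs, with tubular neighborhood $U$. Pulling back the disc bundle turns a problem over $N$ into a problem over $(U,\partial U)\subset(M,M\setminus N)$. This operation has the following standard properties (see [18, §§11, 17A] and [17, §7.2, especially Proposition 7.2.6], and for the spectrum level also [1], [5] and [12]).

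**(T1) Compatibility with assembly.** The transfers $\mathbb E(N)\to\mathbb E(M,M\setminus N)$ form a map of cofibrations (2.2). For $\mathbb E=\mathbb H$ the transfer is an equivalence, the Thom isomorphism.

**(T2) Restriction of the base.** Restricting $\xi$ to $Y\setminus Z$ gives a map of cofibrations, compatible with (2.2),
$$
\begin{matrix}
\mathbb E(Y\setminus Z)&\to&\mathbb E(Y)&\to&\mathbb E(Y,Y\setminus Z)\\
\downarrow&&\downarrow&&\downarrow\\
\mathbb E(X\setminus Z,X\setminus Y)&\to&\mathbb E(X,X\setminus Y)&\to&\mathbb E(X,X\setminus Z).
\end{matrix}
\tag{2.3}
$$
The first two vertical maps are transfers. The induced third map is called the *relative transfer*.

**(T3) Composition of bundles.** Pulling back $\eta$ and then $\xi$ amounts to pulling back $\nu$. Thus the composite $\mathbb E(Z)\to\mathbb E(Y,Y\setminus Z)\to\mathbb E(X,X\setminus Z)$ is the transfer for $(X,Z)$, compatibly with (2.2).

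All the obstruction spectra are defined in terms of these maps (see [1], [9], [12] and [14]). For a pair $N\subset M$ with square $G$,
$$\mathbb{LS}(G)=\operatorname{fib}\big(\mathbb L(N)\to\mathbb L(M,M\setminus N)\big),\qquad
\mathbb{LP}(G)=\mathbb L(M)\times_{\mathbb L(M,M\setminus N)}\mathbb L(N).$$
For the triple (1.1),
$$
\begin{aligned}
\mathbb{LT}&=\mathbb{LP}(F)\times_{\mathbb L(Y)}\mathbb{LP}(\Psi),\\
\mathbb{LNS}&=\operatorname{fib}\big(\mathbb L(Y,Y\setminus Z)\to\mathbb L(X,X\setminus Z)\big),\\
\mathbb{LSP}&=\operatorname{fib}\big(\mathbb{LP}(\Psi)\to\mathbb L(Y)\to\mathbb L(X,X\setminus Y)\big).
\end{aligned}
$$
The two pull-backs are often written, equivalently, as the fibres of $\mathbb L(N)\to\Sigma\mathbb L(M\setminus N)$ and of $\mathbb{LP}(F)\to\mathbb L(Y)\to\Sigma\mathbb{LS}(\Psi)$.

By (T1), the same pull-backs formed with $\mathbb H$ are $\mathbb H(M)$ and $\mathbb H(X)$. Assembly therefore gives maps $\mathbb H(M)\to\mathbb{LP}(G)$ and $\mathbb H(X)\to\mathbb{LT}$. Their cofibres are the structure spectra $\mathbb S(X,Y,\xi)$, $\mathbb S(Y,Z,\eta)$, $\mathbb S(X,Z,\nu)$ and $\mathbb S(X,Y,Z)$.

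To recover the customary indices, put $l=m-q$ and $k=m-q-q'$. Applying $\pi_m$ gives the groups
$$H_l(Y;\mathbf L_\bullet),\quad \mathcal S_l(Y,Z,\eta),\quad LS_l(F),\quad LS_l(F_Z),\quad LP_l(F),$$
$$LS_k(\Psi),\quad LS_k(\Phi),\quad LP_k(\Psi),\quad LP_k(\Phi),\quad LT_k,\quad LNS_k,\quad LSP_k.$$
The other groups in Theorem 3.2 have index $m$.

## 3. The transfer diagram and the nine braids

Start with the right square of (2.3). Attach $\mathbb E(X)$ on its lower left and $\mathbb E(Z)$ on its upper right. Then fill in the three missing entries by pull-backs:
$$
\begin{matrix}
T&\to&R&\to&\mathbb E(Z)\\
\downarrow&&\downarrow&&\downarrow\\
P&\to&\mathbb E(Y)&\to&\mathbb E(Y,Y\setminus Z)\\
\downarrow&&\downarrow&&\downarrow\\
\mathbb E(X)&\to&\mathbb E(X,X\setminus Y)&\to&\mathbb E(X,X\setminus Z).
\end{matrix}
\tag{3.1}
$$
Every small square except the lower right one is a pull-back by construction. Put
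$$Q=\mathbb E(X)\times_{\mathbb E(X,X\setminus Z)}\mathbb E(Z).$$
The outer square of (3.1) gives a map $T\to Q$ over $\mathbb E(X)$. This is the map that forgets $Y$.

The new entries are as follows.
$$
\begin{array}{c|cccc}
\mathbb E&T&P&Q&R\\ \hline
\mathbb H&\mathbb H(X)&\mathbb H(X)&\mathbb H(X)&\mathbb H(Y)\\
\mathbb L&\mathbb{LT}&\mathbb{LP}(F)&\mathbb{LP}(\Phi)&\mathbb{LP}(\Psi)\\
\mathbb S&\mathbb S(X,Y,Z)&\mathbb S(X,Y,\xi)&\mathbb S(X,Z,\nu)&\mathbb S(Y,Z,\eta)
\end{array}
\tag{3.2}
$$
Indeed, for $\mathbb E=\mathbb H$ the transfers are equivalences by (T1), and so is the relative transfer by (2.3). Hence all vertical maps in (3.1), and also $Q\to\mathbb H(X)$, are equivalences. This gives the first row. The second row restates the definitions, using (T3) for $Q$. By (b) each column of (3.2) is a cofibration, which gives the third row.

**Proposition 3.1.** *Let $\mathbb E=\mathbb L$ or $\mathbb S$. The fibres of the maps from the first two rows of (3.1) to its third row form two pull-back squares*
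$$
\begin{matrix}
\mathbb{LSP}&\xrightarrow{\ \simeq\ }&\mathbb{LSP}&\to&\mathbb{LS}(\Phi)\\
\downarrow&&\downarrow&&\downarrow\\
\mathbb{LS}(F)&\xrightarrow{\ \simeq\ }&\mathbb{LS}(F)&\to&\mathbb{LNS}.
\end{matrix}
\tag{3.3}
$$
*The vertical maps of (3.3) and the map $T\to P$ have fibre $\mathbb{LS}(\Psi)$. The two right horizontal maps and the map $T\to Q$ have fibre $\mathbb{LS}(F_Z)$. The map $Q\to\mathbb E(X)$ has fibre $\mathbb{LS}(\Phi)$.*

*Proof.* Let $\mathbb E=\mathbb L$. The middle and right columns of (3.3) are given by the definitions and (T3). The left horizontal maps are equivalences by (a), since the two left squares of (3.1) are pull-backs.

By (b), the vertical fibres of (3.3) are the fibres of the three upper vertical maps of (3.1). The upper squares of (3.1) are pull-backs, so these fibres are all identified with the last one, which is $\mathbb{LS}(\Psi)$. By (a), both squares of (3.3) are pull-backs.

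Taking vertical fibres in (2.3) shows that $\mathbb{LS}(F)\to\mathbb{LNS}$ has fibre $\mathbb{LS}(F_Z)$. By (a), so does $\mathbb{LSP}\to\mathbb{LS}(\Phi)$. Again by (a), the fibre of $Q\to\mathbb L(X)$ is $\mathbb{LS}(\Phi)$. The map that $T\to Q$ induces on fibres over $\mathbb L(X)$ is the top row of (3.3). Hence $T\to Q$ has fibre $\mathbb{LS}(F_Z)$ by (b).

For $\mathbb E=\mathbb H$ all the fibres considered are contractible. By (b), the map $\mathbb L\to\mathbb S$ therefore induces an equivalence on each of them. This proves the case $\mathbb E=\mathbb S$. $\square$

**Theorem 3.2** (Jimenez–Muranov–Repovš). *For every triple (1.1) and every row of the following table, there are natural maps $A\to B\to C$ with the indicated cofibres. Each row therefore gives a commutative braid of exact sequences (2.1), realized on the spectrum level.*
$$
\begin{array}{c|ccc|ccc|c}
&A&B&C&B/A&C/A&C/B&\text{in [9]}\\ \hline
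1&\mathbb{LT}&\mathbb{LP}(F)&\mathbb L(X)&\Sigma\mathbb{LS}(\Psi)&\Sigma\mathbb{LSP}&\Sigma\mathbb{LS}(F)&(3.9)\\
2&\mathbb S(X,Y,Z)&\mathbb S(X,Y,\xi)&\mathbb S(X)&\Sigma\mathbb{LS}(\Psi)&\Sigma\mathbb{LSP}&\Sigma\mathbb{LS}(F)&(3.18)\\
3&\mathbb{LT}&\mathbb{LP}(\Phi)&\mathbb L(X)&\Sigma\mathbb{LS}(F_Z)&\Sigma\mathbb{LSP}&\Sigma\mathbb{LS}(\Phi)&(3.7)\\
4&\mathbb S(X,Y,Z)&\mathbb S(X,Z,\nu)&\mathbb S(X)&\Sigma\mathbb{LS}(F_Z)&\Sigma\mathbb{LSP}&\Sigma\mathbb{LS}(\Phi)&(3.17)\\ \hline
5&\mathbb L(X\setminus Y)&\mathbb{LT}&\mathbb L(X)&\mathbb{LP}(\Psi)&\mathbb L(X,X\setminus Y)&\Sigma\mathbb{LSP}&(3.4)\\
6&\mathbb S(X\setminus Y)&\mathbb S(X,Y,Z)&\mathbb S(X)&\mathbb S(Y,Z,\eta)&\mathbb S(X,X\setminus Y)&\Sigma\mathbb{LSP}&(3.15)\\
7&\mathbb{LS}(F_Z)&\mathbb{LSP}&\mathbb{LS}(F)&\mathbb{LS}(\Phi)&\mathbb{LNS}&\Sigma\mathbb{LS}(\Psi)&(3.8)\\ \hline
8&\mathbb H(X)&\mathbb{LT}&\mathbb L(X)&\mathbb S(X,Y,Z)&\mathbb S(X)&\Sigma\mathbb{LSP}&(3.5)\\
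9&\mathbb H(Y)&\mathbb{LP}(\Psi)&\mathbb L(X,X\setminus Y)&\mathbb S(Y,Z,\eta)&\mathbb S(X,X\setminus Y)&\Sigma\mathbb{LSP}&(3.16)
\end{array}
$$

The last column gives the number of the braid in [9]. Some of the braids are printed there from a different starting column, or with the top and bottom rows exchanged.

*Proof.* Rows 1–4 are the compositions $T\to P\to\mathbb E(X)$ and $T\to Q\to\mathbb E(X)$ for $\mathbb E=\mathbb L,\mathbb S$. Proposition 3.1 lists all their fibres.

For rows 5–7, take a pull-back square with left side $B\to C$, and let $A$ be the common fibre of its horizontal maps. Its right side is then $B/A\to C/A$. The rectangle formed by the two left squares of (3.1) has $A=\mathbb E(X\setminus Y)$ and gives rows 5 and 6. The right square of (3.3) gives row 7. In each case Proposition 3.1 identifies $C/B$.

For rows 8 and 9, let $B\to C$ be the composite down the left, respectively middle, column of (3.1) for $\mathbb L$. Its fibre is $\mathbb{LSP}$. Let $A\to B$ be the assembly map, whose cofibre is given in (3.2). The same column for $\mathbb H$ consists of equivalences, which identify $A\to C$ with the assembly map of $X$, respectively of $(X,X\setminus Y)$. This gives $C/A$. $\square$

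Row 8 contains the exact sequence
$$\cdots\to\mathcal S_{n+1}(X,Y,Z)\to\mathcal S_{n+1}(X)\xrightarrow{\ \alpha\ }LSP_{n-q-q'}\to\mathcal S_n(X,Y,Z)\to\cdots.$$
When $\dim Z\ge5$, the first two groups are the geometric structure sets of the triple and of $X$ (see [13] and [17]). Thus $f$ splits along the pair $Z\subset Y$ exactly when $\alpha(f)=0$. The exact sequences of [9, Corollary 3.4] are strands of the braids in rows 5 and 7. Theorems 3.6 and 3.7 of [9] can be read off without a diagram chase.

**Corollary 3.3.** *If $q\ge3$, then $LSP_k\cong LP_k(\Psi)$. If also $q'\ge3$, then*
$$LSP_k\cong L_{k+q'}(\pi_1(Y))\oplus L_k(\pi_1(Z)).$$

*Proof.* Removing a submanifold of codimension at least 3 does not change the fundamental group. So for $q\ge3$ the spectrum $\mathbb L(X,X\setminus Y)$ is contractible, and $\mathbb{LSP}\simeq\mathbb{LP}(\Psi)$. For $q'\ge3$ the spectrum $\mathbb L(Y,Y\setminus Z)$ is contractible, and $\mathbb{LP}(\Psi)\simeq\mathbb L(Y)\times\mathbb L(Z)$. $\square$

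## 4. Examples and applications

Assume that $(X,Y)$ and $(Y,Z)$ are *Browder–Livesay pairs*: each submanifold is one-sided of codimension 1, and its inclusion induces an isomorphism on $\pi_1$. Row 1 of Theorem 3.2 provides maps
$$r:L_m(\pi_1(X))\to LS_{m-2}(F),\qquad r_p:L_m(\pi_1(X))\to LSP_{m-3}.$$
The first Browder–Livesay invariant of an element $x$ is $r(x)$. If it vanishes, then $x$ lifts to $LP_{m-1}(F)$. The second invariant is the set of images of all such lifts under
$$LP_{m-1}(F)\to L_{m-1}(\pi_1(Y))\to LS_{m-3}(\Psi), \tag{4.1}$$
and it is called trivial if it contains $0$ (see [6] and [8]). The following statement is [9, Proposition 4.1].

**Proposition 4.1.** *We have $r_p(x)=0$ if and only if both Browder–Livesay invariants of $x$ are trivial.*

*Proof.* By row 1, $r_p(x)=0$ exactly when $x$ lifts to $LT_{m-2}$. By the upper left square of (3.1), an element of $LP_{m-1}(F)$ lifts to $LT_{m-2}$ exactly when (4.1) annihilates it. $\square$

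Both invariants are trivial on surgery obstructions of normal maps of closed manifolds (see [4] and [6]). Hence $r_p$ vanishes on these obstructions.

Finally, let $V$ be a closed simply connected manifold, let $j\ge2$, and take
$$(Z\subset Y\subset X)=(V\times\mathbb{RP}^j\subset V\times\mathbb{RP}^{j+1}\subset V\times\mathbb{RP}^{j+2}). \tag{4.2}$$
Write $\mathbb Z/2^+$ and $\mathbb Z/2^-$ for the group of order two with trivial and nontrivial orientation character. Let $F^\pm$ be the square of a Browder–Livesay pair with ambient group $\mathbb Z/2^\pm$. Then $(F,\Psi)=(F^+,F^-)$ for odd $j$, and $(F,\Psi)=(F^-,F^+)$ for even $j$. We use the classical values (see [10] and [18, §§12C, 13A])
$$
\begin{array}{c|cccc}
m\bmod 4&0&1&2&3\\ \hline
L_m(1),\ LS_m(F^-)&\mathbb Z&0&\mathbb Z/2&0\\
LS_m(F^+)&\mathbb Z/2&0&\mathbb Z&0\\
L_m(\mathbb Z/2^+)&\mathbb Z^2&0&\mathbb Z/2&\mathbb Z/2\\
L_m(\mathbb Z/2^-)&\mathbb Z/2&0&\mathbb Z/2&0
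\end{array}
$$
together with two facts from the same sources.

- The maps $L_2(1)\to L_2(\mathbb Z/2^\pm)$ are isomorphisms.
- The signatures on the two eigenspaces, divided by 8, identify $L_0(\mathbb Z/2^+)$ with $\mathbb Z^2$. In these coordinates $L_0(1)$ is the diagonal, and the transfer to the double cover is $(a,b)\mapsto a+b$.

**Theorem 4.2.** *For the triple (4.2), the groups $LSP_0,LSP_1,LSP_2,LSP_3$ are*
$$\mathbb Z,\ \mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2\quad(j\text{ odd}),\qquad\qquad
\mathbb Z/2,\ \mathbb Z/2,\ \mathbb Z/2,\ 0\quad(j\text{ even}).$$

This recovers [9, Theorem 4.4], where the last two groups for even $j$ are described only as the cokernel and kernel of a map $\mathbb Z\to\mathbb Z$.

*Proof.* The definition of $\mathbb{LS}$ gives exact sequences
$$L_{m+2}(1\to\mathbb Z/2^\pm)\xrightarrow{\partial}LS_m(F^\pm)\xrightarrow{c}L_m(\mathbb Z/2^\mp)\xrightarrow{t}L_{m+1}(1\to\mathbb Z/2^\pm)\xrightarrow{\partial}LS_{m-1}(F^\pm).$$
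The cofibration $\mathbb{LS}(\Psi)\to\mathbb{LSP}\to\mathbb{LS}(F)$ maps to $\mathbb{LS}(\Psi)\to\mathbb{LP}(\Psi)\to\mathbb L(Y)$ by the identity on the first term. Its boundary map is therefore
$$d_m:LS_{m+2}(F)\xrightarrow{c}L_{m+2}(\pi_1(Y))\to L_{m+2}(1\to\pi_1(Y))\xrightarrow{\partial}LS_m(\Psi).$$
The odd $LS$-groups vanish, so for even $m$ we have $LSP_m\cong\operatorname{coker}d_m$ and $LSP_{m+1}\cong\ker d_m$. The middle map in $d_0$ is zero, because $L_2(1)\to L_2(\pi_1(Y))$ is onto. This gives $LSP_0$ and $LSP_1$.

Let $j$ be odd. Since $L_3(1\to\mathbb Z/2^-)=0$, the map $c:LS_2(F^-)\to L_2(\mathbb Z/2^+)$ is onto, and hence bijective. So the map $\partial$ into $LS_2(F^-)$ vanishes, and $d_2=0$.

Let $j$ be even. The group $L_1(1\to\mathbb Z/2^-)$ injects into $L_0(1)$. So the image of $c:LS_0(F^-)\to\mathbb Z^2$ is the kernel of the covering transfer, which is generated by $(1,-1)$. This element is twice a generator of $L_0(1\to\mathbb Z/2^+)=\mathbb Z^2/\langle(1,1)\rangle$.

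Since $LS_1(F^+)=0$, the map $t:L_2(\mathbb Z/2^-)\to L_3(1\to\mathbb Z/2^+)\cong\mathbb Z/2$ is onto, and hence bijective. Therefore $\partial:L_0(1\to\mathbb Z/2^+)\to LS_2(F^+)$ is a surjection of infinite cyclic groups. It follows that $d_2$ is multiplication by $\pm2$. $\square$

## References

1. A. Bak and Yu. V. Muranov, *Splitting along submanifolds and L-spectra*, J. Math. Sci. **123** (2004), 4169–4184.
2. A. Bak and Yu. V. Muranov, *Splitting a simple homotopy equivalence along a submanifold with filtration*, Sb. Math. **199** (2008), no. 6.
3. W. Browder and F. Quinn, *A surgery theory for G-manifolds and stratified sets*, Manifolds–Tokyo 1973, Univ. of Tokyo Press, 1975, 27–36.
4. S. E. Cappell and J. L. Shaneson, *Pseudo-free actions. I*, Lecture Notes in Math. **763** (1979), 395–447.
5. M. Cencelj, Yu. V. Muranov and D. Repovš, *On the splitting problem for manifold pairs with boundaries*, Abh. Math. Sem. Univ. Hamburg **76** (2006); arXiv:math/0608728.
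6. I. Hambleton, *Projective surgery obstructions on closed manifolds*, Lecture Notes in Math. **967** (1982), 101–131.
7. I. Hambleton and A. F. Kharshiladze, *A spectral sequence in surgery theory*, Mat. Sb. **183** (1992), 3–14.
8. F. Hegenbarth, Yu. V. Muranov and D. Repovš, *Surgery in codimension 3 and the Browder–Livesay invariants*, arXiv:0809.3572.
9. R. Jimenez, Yu. V. Muranov and D. Repovš, *Splitting along a submanifold pair*, arXiv:math/0608730.
10. S. López de Medrano, *Involutions on Manifolds*, Springer, 1971.
11. J. Lurie, *Higher Algebra*, 2017.
12. Yu. V. Muranov and R. Jimenez, *Transfer maps for triples of manifolds*, Math. Notes **79** (2006).
13. Yu. V. Muranov, D. Repovš and R. Jimenez, *Surgery spectral sequence and manifolds with filtrations*, Trudy Moskov. Mat. Obshch. **67** (2006), 294–325; see also arXiv:math/0608729.
14. Yu. V. Muranov, D. Repovš and F. Spaggiari, *Surgery on triples of manifolds*, Sb. Math. **194** (2003), 1251–1271.
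15. F. Quinn, *A geometric formulation of surgery*, Topology of Manifolds, Markham, 1970, 500–511.
16. A. A. Ranicki, *The total surgery obstruction*, Lecture Notes in Math. **763** (1979), 275–316.
17. A. A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Math. Notes **26**, Princeton Univ. Press, 1981.
18. C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
19. S. Weinberger, *The Topological Classification of Stratified Spaces*, Univ. of Chicago Press, 1994.
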